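# A growing tree remembers its change point to within $\sqrt\tau$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random tree grows with attachment function $f$ until it has $\tau$ vertices, and then with attachment function $g$ until it has $n$ vertices. Only the final unlabelled tree is observed. For a general class of nondecreasing sublinear or affine attachment functions, we prove that $\tau$ can be estimated to within $O(\sqrt\tau)$, uniformly over all $n\ge\tau$, and that this order is optimal. Consequently, a change is detectable if and only if $\tau\to\infty$ and $(n-\tau)/\sqrt n\to\infty$. We also detect early changes, and estimate $\log\tau$, without knowing $f$ or $g$.

## 1. Introduction

### 1.1 Model and results

Let $f,g:\{0,1,\dots\}\to(0,\infty)$ and $\tau\ge2$. Start from a single edge $T_2$, and write $d_v=\deg(v)-1$. To obtain $T_{k+1}$ from $T_k$, join a new vertex to a vertex $v$ chosen with probability proportional to $f(d_v)$ if $k<\tau$, and to $g(d_v)$ if $k\ge\tau$.

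We observe only the isomorphism class of $T_n$, with no labels, root or history. Call its law $P_{n,\tau}$. Thus $P_{n,n}$ and $P_{n,2}$ are the two models without a change.

Call a function *sublinear* if it is $o(k)$, and *affine* if it is a positive multiple of $k+1+\delta$ with $\delta>-1$. We assume:

* **(A1)** $f$ and $g$ are nondecreasing and not proportional, and each is sublinear or affine.
* **(A2)** If $f\propto k+1+\delta$ and $g$ is sublinear, then $g(k+1)-g(k)=O(k^{\alpha-1})$ for some $\alpha<\min(1,1+\delta/2)$.

These conditions allow any two distinct affine rules. They also allow any change among uniform, sublinear power and Barabási–Albert attachment.

**Theorem 1.**

**(a)** *There is an estimator $\hat\tau=\hat\tau(T_n)$, depending on $f$ and $g$, such that*
$$\lim_{R\to\infty}\ \sup_{n\ge\tau\ge2}P_{n,\tau}\big(|\hat\tau-\tau|>R\sqrt\tau\big)=0 .$$

**(b)** *Let $2\le\tau\le\tau'\le n$ depend on $n$, and put $\Delta=(\tau'-\tau)/\sqrt{\tau'}$.*

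* *If $\Delta\to0$, then $d_{TV}(P_{n,\tau},P_{n,\tau'})\to0$.*
* *If $\Delta$ is bounded, then $P_{n,\tau}$ and $P_{n,\tau'}$ are mutually contiguous.*
* *If $\Delta\to\infty$, then $d_{TV}(P_{n,\tau},P_{n,\tau'})\to1$.*

The optimal order of accuracy is therefore the same however long the tree grows after the change. Part (b) also gives both detection thresholds.

**Corollary.** *$P_{n,\tau}$ can be distinguished with vanishing error from both $P_{n,2}$ and $P_{n,n}$ if and only if $\tau\to\infty$ and $(n-\tau)/\sqrt n\to\infty$.*

**Theorem 2.** *There is an estimator $\check\tau(T_n)$, depending on neither $f$ nor $g$, that is tight as $n\to\infty$ when there is no change. If $\tau\to\infty$ and $\tau\le n^{1-\varepsilon}$ for some $\varepsilon>0$, then $\log\check\tau/\log\tau\to1$ in probability.*

### 1.2 Previous work

Bhamidi, Jin and Nobel [3] introduced the problem for affine rules and $\tau=\gamma n$. As observed in [6], their results give a snapshot estimator with error $O(\sqrt n)$ in that setting.

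Banerjee, Bhamidi and Carmichael [1] treated general $f,g$. For $\tau=\gamma n$ they gave a consistent nonparametric estimator. It uses the growth history, as do the likelihood methods of [5]. For $\tau=n^\gamma$, their "quick big bang", they showed that the limiting degree distribution forgets the change. For uniform and affine rules, they showed that the order of the maximum degree does not.

For affine rules, Bet, Bogerd, Castro and van der Hofstad [2] detected late changes from a snapshot when $n-\tau\gg\sqrt n$, and conjectured that this is sharp. After progress by Kaddouri, Naulet and Gassiat [8], Du, Gong and Xu [6] proved the conjecture. They also ruled out estimation error $o(\sqrt n)$ when $\tau\asymp n$. These three papers allow several edges per new vertex, whereas we consider only trees.

To our knowledge, Theorem 1 gives the first sharp detection thresholds and estimation rates for nonlinear attachment. The rate for $\tau=o(n)$, the threshold $\tau\to\infty$, and contiguity in the critical window appear to be new even for affine rules.

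### 1.3 Method

For the lower bound we follow [6] in conditioning on an earlier tree and moving the change point one step at a time. We then express each step through a sum of independent scores in continuous time.

For the upper bound we continue growing the observed tree forever with rule $g$, which removes $n$ from the problem. We study how limiting subtree proportions split at scale $1/\tau$. These proportions were studied in [10], and subtree sizes were used to detect seeds in [4].

The main obstacle is that statistics of $T_\tau$ can fluctuate by much more than $\sqrt\tau$, because of complex roots of the Malthusian equation [7]. We prove that the amplitudes of all these fluctuations can be recovered from the limiting proportions, and we correct for them.

## 2. Preliminaries

Constants $C,c>0$ may change from line to line and never depend on $n$ or $\tau$. In the analysis we regard the ends of the initial edge as two roots, so that $d_v$ counts the children of $v$. We write $T^v$ for the subtree formed by $v$ and its descendants.

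### 2.1 Continuous time

Let $h\in\{f,g\}$ and $\beta=\beta_h=\lim h(k)/k$. Under $\mathbb P_d$, let $\xi_t$ be the pure birth chain with rates $h$ started at $d$, and let $L_1<L_2<\cdots$ be its jump times. No subscript means $d=0$. Comparison with a Yule process gives
$$\|1+\xi_t\|_{L^r(\mathbb P_d)}\le C_{r,\varepsilon}(d+1)e^{(\beta+\varepsilon)t}\qquad(r\ge1,\ \varepsilon>0).\tag{1}$$
For $\operatorname{Re}z>\beta$ put
$$w_d(z)=\mathbb E_d\sum_ie^{-zL_i}=\int_0^\infty e^{-zt}\,\mathbb E_dh(\xi_t)\,dt,\qquad \rho(z)=w_0(z).$$
Then $|w_d(z)|\le C_z(d+1)$. For affine $h$ we have $\rho(z)=h(0)/(z-\beta)$, and for sublinear $h$ we have $\rho(0+)=\infty$.

Rescaling $h$ does not change the model, so **we normalise both $f$ and $g$ by $\rho(1)=1$**. Then $\beta<1$, an affine $h$ equals $\beta k+1-\beta$, and $f\ne g$.

The *$h$-tree* $X_t$ is the branching process, started from one vertex, in which each vertex has children at ages given by an independent copy of $(L_i)$. Its jump chain is the attachment model with rule $h$. Let $\sigma_v$ be the birth time of $v$, and let $Z_t=|X_t|$, with $Z_t=0$ for $t<0$.

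We use two published results. Their hypotheses hold because $\beta<1$ and, by (1), $\sum_i e^{-L_i}$ has all moments.

* **Nerman [9].** Almost surely $e^{-t}Z_t\to c_hW$, where $c_h>0$ is a constant, $W>0$ and $\mathbb EW=1$. If $|\psi(d)|\le C(d+1)$, then almost surely $Z_t^{-1}\sum_{v\in X_t}\psi(d_v)\to\int_0^\infty e^{-r}\mathbb E\psi(\xi_r)\,dr$.
* **Banerjee–Bhamidi–Carmichael [1, §3.1].**
$$\mathbb E|e^{-t}Z_t-c_hW|\le Ce^{-ct}.\tag2$$

Inequality (2) is trivial for $t<0$. We may assume $c<1-\beta$.

### 2.2 Masses, clusters and pieces

The *mass* of $u$ is $m_u=\lim_t e^{-t}|X_t^u|/c_h$. We have $W=\sum_ie^{-L_i}W_i$, where the $W_i$ are independent copies of $W$, independent of $(L_i)$. Indeed, Fatou's lemma gives one inequality, and the means agree. Let $x_u$ be the decreasing list of the masses of the children of $u$, so that $|x_u|:=\sum_ix_{u,i}=m_u$. Write $y^h$ for this list at the root.

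The variable $W$ has all moments. To see this, let $W_{[k]}=\sum_{|u|=k}e^{-\sigma_u}$, which converges to $W$. Induction on the integer $r\ge2$ and expansion of the $r$th power give $\mathbb EW_{[k+1]}^r\le\rho(r)\mathbb EW_{[k]}^r+C_r$, and $\rho(r)<1$.

Moreover, $\sum_{|u|=k}m_u^2\le W(\sum_{|u|=k}m_u^4)^{1/4}$, which has $L^2$ norm at most $C\rho(4)^{k/4}$. Hence
$$\sum_um_u^2\in L^2.\tag3$$

When the process starts from a finite tree, the *cluster* of an initial vertex $v$ consists of $v$, its later children, and all their descendants. Clusters are independent. If $d_v=d$, the mass of the cluster is $\sum_i e^{-L_i}W_i$ under $\mathbb P_d$. This mass has mean $w_d(1)$ and $L^r$ norm at most $C_r(d+1)$, and it stochastically dominates $W$. In particular $e^{-t}Z_t\le\mathbb E[W\mid X_s,\,s\le t]$, so Doob's inequality gives
$$\sup_te^{-t}Z_t\in L^r\quad\text{for all }r\ge1.\tag4$$

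If $h$ is affine, the cluster splits into $d+1$ independent *pieces*. In each piece, $v$ gives birth at rate $h(d)/(d+1)+\beta j$, where $j$ is the number of children it already has in that piece. Descendants belong to the piece of their parent. Note that $h(d)/(d+1)\le1$. If $h$ is sublinear, we regard the whole cluster as one piece.

### 2.3 The process with a change

Run two independent $f$-trees until the time $t_\tau$ at which their total size is $\tau$. This gives $T_\tau$, and $t_\tau-\log\tau$ converges almost surely. Then reset the clock to $0$ and continue with rates $g$. Call the vertices of $T_\tau$ *old* and the others *new*. Define $m_v$ and $x_v$ using this second clock, and let $M$ be the total mass.

From now on, $w_d$ without an argument means $w_d(1)$ for the rule $g$. Put $\bar w=\int_0^\infty e^{-t}\,\mathbb Ew_{\xi_t}\,dt$, where $\xi$ has rates $f$.

Given $T_\tau$, the mass $M$ has mean $\sum_v w_{d_v}\sim\bar w\tau$ and variance at most $C\tau\max_v(d_v+1)$. The latter is $o(\tau^2)$, by Nerman's theorem with $\psi(d)=d\mathbf 1_{\{d>L\}}$ and $L$ large. Therefore
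$$M/\tau\to\bar w\quad\text{in probability}.\tag5$$
The same argument applies to a single $f$-tree stopped at a large time.

Finally, we fix weights $\omega_v\ge1$ and an exponent $p>2$.

* If $f$ is sublinear, put $\omega_v=(d_v+1)^2$ and $p=3$.
* If $f$ is affine, fix $\alpha\in[\frac12,1)$ with $\alpha\beta_f<\frac12$, satisfying (A2) when $g$ is sublinear. Then $g(k)=\kappa f(k)+O((k+1)^\alpha)$ for a constant $\kappa\ge0$. Put $\omega_v=(d_v+1)^\alpha$, and choose $p>2$ with $p\alpha\beta_f<1$.

In both cases,
$$\sum_{v\in T_\tau}\big(\omega_v^p+|T_\tau^v|^{1/2}\big)=O_P(\tau).\tag6$$
Indeed, the corresponding sum at time $t$ of the first phase is increasing in $t$, and has mean $O(e^t)$ by (1) and (4).

## 3. The lower bound

**Proposition 3.** *For all $K,\varepsilon>0$ there are $R_0,\tau_0$ with the following property. If $\tau_0\le\tau\le\tau'\le\min(n,\tau+K\sqrt\tau)$, then every event $A$ satisfies*
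$$P_{n,\tau}(A)\le e^{R_0(\tau'-\tau)/\sqrt\tau}P_{n,\tau'}(A)+\varepsilon,$$
*and the same holds with the two measures exchanged.*

This gives the first two statements of Theorem 1(b) when $\tau'\to\infty$. Along subsequences with $\tau'$ bounded, the likelihood ratio is bounded above and below, and $\Delta\to0$ forces $\tau=\tau'$ eventually.

*Proof.* Let $\ell=\lfloor\tau/2\rfloor$. By (6), choose $B$ so that $\sum_{v\in T_\ell}\omega_v^p\le B\tau$ with probability at least $1-\varepsilon/2$. Condition on such a $T_\ell$. In this proof, $X_t$ is the continuous-time process with rates $f$ started from $T_\ell$, and $Z_t=|X_t|$.

Let $\Phi(T)$ be the probability that the $g$-chain started from $T$ lies in $A$ at size $n$. Let $\pi_m$ be the mean of $\Phi$ evaluated when $X$ has size $m$. This is the conditional probability of $A$ when the change point is $m$.

Write $T+v$ for $T$ with a new leaf at $v$, and put
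$$B_h\Phi(T)=\sum_vh(d_v)\Phi(T+v),\qquad F=B_f1,\qquad G=B_g1 .$$
Both $F(T)$ and $G(T)$ lie between $c|T|$ and $C|T|$. Also $B_g\Phi=G\Phi$ on trees with fewer than $n$ vertices. The mean holding time at $T$ is $1/F(T)$. Setting $\lambda_t=\mathbb EF(X_t)/\mathbb EG(X_t)$, we therefore have, for $\tau\le m<\tau'$,
$$\pi_{m+1}-\pi_m=\int_0^\infty\mathbb E\Big[\big(B_f\Phi-\lambda_tB_g\Phi+(\lambda_tG-F)\Phi\big)(X_t);\,Z_t=m\Big]dt.\tag7$$

The function inside the expectation is bounded in absolute value by $F$. So the times outside an interval $I$ contribute at most the probability that the jump from size $m$ occurs outside $I$. The holding time at size $k$ lies between $E_k/(Ck)$ and $E_k/(ck)$, where the $E_k$ are independent standard exponentials. By Chebyshev's inequality, this probability is $O(1/\tau)$ for a suitable fixed compact interval $I\subset(0,\infty)$. From now on $t\in I$.

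**Step 1: scores.** The *history* $\gamma$ of a piece is the ordered list of its vertices that have given birth, with repetitions and without times. The histories of different pieces are independent Markov chains.

Suppose $\gamma$ contains $N\ge1$ births. Let $a_1,\dots,a_N$ be its successive transition rates and $F_0,\dots,F_N$ its successive total rates. Its probability at time $t$ is
$$p_t(\gamma)=t^Na_1\cdots a_N\int_{u_j\ge0,\ u_0+\dots+u_N=1}e^{-t\sum_j F_ju_j}\,du .$$
Hence $\partial_tp_t(\gamma)\le(N/t)p_t(\gamma)$. Let $\gamma^-$ be $\gamma$ without its last birth. The forward equation $\partial_tp_t(\gamma)=a_Np_t(\gamma^-)-F_Np_t(\gamma)$ now gives
$$r(\gamma):=\frac{a_Np_t(\gamma^-)}{p_t(\gamma)}\le F_N+\frac Nt .\tag8$$
Put $r=0$ for the empty history.

Let $r_i$ be this quantity for piece $i$ at time $t$. Let $k_i+1$ be the total number of children in $X_t$ of the vertex that gave birth last in that piece. Define
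$$S^h_t=\sum_ir_i\,\frac{h(k_i)}{f(k_i)} .$$
The operator $B_h$ sums over all transitions of all pieces, with each rate multiplied by $h/f$ evaluated at the parent. Indexing transitions by their final states gives
$$\mathbb E[B_h\Phi(X_t);Z_t=m]=\mathbb E[\Phi(X_t)S_t^h;Z_t=m+1].\tag9$$
Taking $\Phi=1$ and summing over all $m$ shows that $\mathbb ES_t^f=\mathbb EF(X_t)$ and $\mathbb ES_t^g=\mathbb EG(X_t)$. Thus both
$$U_t=S_t^f-\lambda_tS_t^g\qquad\text{and}\qquad V_t=(\lambda_tG-F)(X_t)$$
are centred.

**Step 2: moments.** Each of $Z_t$, $F(X_t)$, $G(X_t)$, $S_t^f$ and $S_t^g$ is a sum of independent contributions from the clusters. We claim that the centred contribution of $v\in T_\ell$ has $L^p$ norm at most $C\omega_v$.

If $f$ is sublinear, (8) bounds each contribution by $C(d_v+1+N)^2$, where $N$ is the number of births in the cluster. Yule comparison gives $\|N\|_{2p}\le C(d_v+1)$, which proves the claim.

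If $f$ is affine, the number of births in a piece has bounded moments of all orders, and so does $r_i$. Replace $g$ by $\kappa f$ at the vertex $v$ itself. This changes the contribution to $G$ by $O(\omega_v)$ in $L^p$. It changes the contribution to $S^g_t$ by at most $C(d_v+1)^{\alpha-1}\sum_ir_i$, summed over the pieces of $v$, which is also $O(\omega_v)$ in $L^p$. After the replacement, each contribution is a sum of $d_v+1$ independent terms with bounded moments. Its centred $L^p$ norm is then at most $C\sqrt{d_v+1}\le C\omega_v$. This proves the claim.

It follows that $U_t$, $V_t$ and $Z_t-\mathbb EZ_t$ are sums of independent centred variables whose second and $p$th absolute moments add up to at most $C\tau$. By Rosenthal's inequality, their $L^p$ norms are at most $C\sqrt\tau$. For fixed $R\ge1$ put
$$H_t=(|U_t|-R\sqrt\tau)_++(|V_t|-R\sqrt\tau)_+ .$$
By Lyapunov's central limit theorem, every subsequential limit of $U_t/\sqrt\tau$ or $V_t/\sqrt\tau$ is a centred Gaussian of variance at most $C$. Uniform integrability then gives
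$$\mathbb EH_t\le\sqrt\tau\,\big(Ce^{-cR^2}+o(1)\big),\tag{10}$$
uniformly in $t\in I$ and in the admissible $T_\ell$.

**Step 3: summation.** We have $\int_0^\infty\mathbb E[\Phi(X_t);Z_t=m]\,dt\le C\pi_m/\tau$. Hence (7) and (9) give
$$|\pi_{m+1}-\pi_m|\le CR\tau^{-1/2}(\pi_m+\pi_{m+1})+\varepsilon_m,$$
where
$$\sum_{m=\tau}^{\tau'-1}\varepsilon_m\le o(1)+\int_I\mathbb E[H_t;\,\tau\le Z_t\le\tau']\,dt .$$

Substitute $y=(\mathbb EZ_t-\tau)/\sqrt\tau$, for which $dy/dt\ge c\sqrt\tau$. Markov's inequality gives $\mathbb P(\tau\le Z_t\le\tau')\le C(1+|y|)^{-p}$. By (10) and Hölder's inequality, the integral is at most
$$C\int_{\mathbb R}\min\big\{e^{-cR^2}+o(1),\ (1+|y|)^{1-p}\big\}\,dy\le Ce^{-c'R^2}+o(1),$$
because $p>2$. Iterating the one-step inequality yields
$$\pi_\tau\le e^{3CR(\tau'-\tau)/\sqrt\tau}\big(\pi_{\tau'}+Ce^{-c'R^2}+o(1)\big),$$
and likewise with $\pi_\tau$ and $\pi_{\tau'}$ exchanged. Choose $R$ so that $Ce^{3CRK-c'R^2}<\varepsilon/4$, and average over $T_\ell$. ∎

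## 4. Fluctuations before the change

Put $k(t)=\mathbb Ef(\xi_t)$ if $f$ is sublinear, and $k\equiv1$ if $f$ is affine. Its Laplace transform $\hat k(z)$ is $\rho(z)$ or $1/z$ respectively.

In both cases $0<k(t)\le C_\varepsilon e^{\varepsilon t}$ for every $\varepsilon>0$. So $\hat k$ tends to zero at infinity in each half-plane $\operatorname{Re}z\ge\varepsilon$, and $1-\hat k$ has finitely many zeros there. Let $\mathcal Z$ be the set of zeros with $\operatorname{Re}z\ge\frac12$. It contains the simple zero $1$. Its other elements are nonreal and have real part less than $1$.

Such other zeros can occur. Before normalisation, take $f(d)=1$ for $d<6$ and $f(d)=A$ for $d\ge6$. Then $\rho(z)=1$ reads $(z-1)(z+1)^6=A-1$. As $A\to\infty$, the ratio of the real part of the second root to the leading root tends to $\cos(2\pi/7)>\frac12$.

Let $e_1(t)=e^{-t},e_2,\dots,e_q$ be a real basis for the span of the functions $t^le^{-zt}$, where $z\in\mathcal Z$ and $l$ is less than the multiplicity of $z$. Write $\langle a,b\rangle=\int_0^\infty ab$. Fix $\theta\in(0,\frac12)$ such that no zero has real part in $[\theta,\frac12)$, and such that $\theta>\alpha\beta_f$ if $f$ is affine.

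For a function $\psi$ of finite rooted trees, polynomially bounded in the size, put
$$Q\psi(T)=\sum_{u\in T}f(d_u)\big(\psi(T+u)-\psi(T)\big),\qquad\bar\psi(t)=\mathbb E\psi(X_t),$$
where $X_t$ is an $f$-tree. The next result is an analogue of the expansion in [7] that holds at the stopping time $t_\tau$, with constants uniform in $\psi$.

**Proposition 4.** *There are random vectors $\Xi=\Xi(\tau)\in\mathbb R^q$, with $\Xi/\tau\to(1,0,\dots,0)$ almost surely, such that the following holds. If*
$$\|\psi(X_t)\|_2+\|Q\psi(X_t)\|_2\le Ae^{\theta t}\qquad(t\ge0),\tag{11}$$
*then for every $B$,*
$$\mathbb E\Big[\Big|\sum_{v\in T_\tau}\psi(T_\tau^v)-\sum_j\Xi_j\langle\bar\psi,e_j\rangle\Big|;\ t_\tau\le\log\tau+B\Big]\le C_BA\sqrt\tau .$$
*In particular, taking $\psi=1$,*
$$\tau=\sum_j\Xi_j\langle1,e_j\rangle+O_P(\sqrt\tau).\tag{12}$$

*Proof.* For a process $Y$, let $\|Y\|_*=\sup_{t\ge0}e^{-t/2}\|\sup_{s\le t}|Y_s|\|_2$. It suffices to bound the corresponding continuous-time error by $CA$ in this norm.

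**Step 1: reduction to birth times.** Let $R_t^\psi=\sum_v\eta_v$, where
$$\eta_v=\big(\psi(X_t^v)-\bar\psi(t-\sigma_v)\big)\mathbf 1_{\{\sigma_v\le t\}} .$$
We show that $\|R^\psi\|_*\le CA$. It is enough to treat a single $f$-tree.

If neither of $u,v$ descends from the other, their families are independent given $\sigma_u$ and $\sigma_v$, so $\mathbb E\eta_u\eta_v=0$. Write $v\succeq u$ when $v$ lies in the subtree of $u$. Then the locally bounded function $V(t)=\mathbb E(R_t^\psi)^2$ satisfies
$$V(t)\le2\,\mathbb E\sum_u\eta_u\sum_{v\succeq u}\eta_v\le2A\int_{[0,t]}e^{\theta(t-s)}\sqrt{V(t-s)}\ d\,\mathbb EZ_s .$$
Since $\theta+\frac12<1$ and $\mathbb EZ_s\le Ce^s$, the quantity $V^*=\sup_{s\le t}e^{-s}V(s)$ obeys $V^*\le CA\sqrt{V^*}$. Hence $\|R_t^\psi\|_2\le CAe^{t/2}$. The same bound holds for $R^{Q\psi}$.

By Dynkin's formula, $R_t^\psi-\int_0^tR_s^{Q\psi}ds$ is a martingale. Its $L^2$ norm is at most $CAe^{t/2}$, so Doob's inequality gives $\|R^\psi\|_*\le CA$.

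**Step 2: a renewal equation.** Now let $Z$ be the total size of the two $f$-trees. We claim that $\zeta=Z-k*Z$ satisfies $\|\zeta\|_*<\infty$.

If $f$ is sublinear, apply Step 1 with $\psi$ equal to the number of children of the root. Since $\sum_vd_v=Z_t-2$ and $\bar\psi'=k$, we get $\zeta=2+R^\psi$. If $f$ is affine, the total birth rate is $Z_t-2\beta_f$. Then $\zeta_t-2+2\beta_ft$ is a martingale with variance at most $\mathbb EZ_t$, and Doob's inequality applies.

**Step 3: deconvolution.** Let $a\in C^1[0,\infty)$ satisfy $|a|+|a'|\le CAe^{\theta t}$ and $\langle a,e_j\rangle=0$ for all $j$. Then
$$\sum_{\sigma_v\le t}a(t-\sigma_v)=(b*Z)(t),\qquad b=a(0)\delta_0+a'(t)\,dt .$$
Fix $\theta'\in(\theta,\frac12)$. On $\operatorname{Re}z\ge\theta'$, the transform $\hat b(z)=z\hat a(z)$ is bounded by $CA$. It vanishes at each zero of $1-\hat k$ there, to at least the same order. So $\hat b/(1-\hat k)$ is analytic and bounded by $CA$ there; near the zeros this follows from the maximum principle.

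Since $\hat k$ lies in the Hardy space $H^2(\operatorname{Re}z>\theta')$, the Paley–Wiener theorem gives a function $r$ with
$$\hat r=\frac{\hat b\,\hat k}{1-\hat k},\qquad\int_0^\infty e^{-2\theta't}|r(t)|^2dt\le CA^2 .$$
The measure $\tilde b=b+r\,dt$ satisfies $\tilde b*(\delta_0-k)=b$. By Cauchy–Schwarz, $\int e^{-t/2}|\tilde b|(dt)\le CA$. Therefore $\|b*Z\|_*=\|\tilde b*\zeta\|_*\le CA$.

**Step 4: conclusion.** Choose $\chi_j\in C_c^\infty(0,\infty)$ with $\langle\chi_i,e_j\rangle=\delta_{ij}$, and put $\Xi_j=\sum_{v\in T_\tau}\chi_j(t_\tau-\sigma_v)$. Since $e^{-t}Z_t$ has a positive limit, $\Xi_j/\tau\to\langle\chi_j,e_1\rangle$.

We have $\bar\psi'=\overline{Q\psi}$, so Step 3 applies to $a=\bar\psi-\sum_j\langle\bar\psi,e_j\rangle\chi_j$. Together with Step 1, this proves the proposition. ∎

## 5. Statistics of the masses

Let $\mathcal X$ be the space of nonzero, nonincreasing, nonnegative summable sequences, with the $\ell^1$ metric. For a function $\varphi$ on $\mathcal X$, put
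$$\varphi_s(x)=\varphi(e^{-s}x),\qquad D\varphi(x)=\frac d{dr}\varphi(e^rx)\Big|_{r=0}.$$
Thus $\partial_s\varphi_s=-(D\varphi)_s$.

Let $\mathcal D$ be the class of real functions $\varphi$ that are supported in some annulus $\{1/K\le|x|\le K\}$ and have all $D^j\varphi$, $j\ge0$, bounded and Lipschitz. Smoothing bounded Lipschitz functions in the scale variable shows that $\mathcal D$ determines complex measures that are finite on annuli.

Our statistics are
$$Y(\varphi)=\sum_v\varphi(x_v),$$
summed over all old and new vertices. By (3), only finitely many vertices have mass above any given positive level.

For $0<\operatorname{Re}z\le1$, define
$$\nu_z^h(\varphi)=\int_{\mathbb R}e^{-zr}\,\mathbb E\varphi(e^ry^h)\,dr,\qquad\nu^h=\nu_1^h .$$
The integral converges because $\mathbb E|\varphi(e^ry^h)|\le C\min(1,e^{2r})$. Integration by parts gives $\nu^h(D\varphi)=\nu^h(\varphi)$.

### 5.1 Small masses

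**Lemma 5.** *Let $\varphi\in\mathcal D$. In a $g$-tree,*
$$R(s):=e^s\sum_u\varphi_s(x_u)-c_g\nu^g(\varphi)W\quad\text{satisfies}\quad\mathbb E|R(s)|\le Ce^{cs}\quad(s\in\mathbb R).\tag{13}$$
*In the process with a change, for every $\tau\ge2$,*
$$\mathbb E\sup_{s\le0}e^{-cs/2}\big|e^sY(\varphi_s)-c_g\nu^g(\varphi)M\big|\le C\tau .\tag{14}$$
*The constants depend on $\varphi$ only through $K$ and $\max_{j\le2}\|D^j\varphi\|_\infty$.*

*Proof.* Put $t=-s$, $a(r)=\mathbb E\varphi(e^ry^g)$ and $\eta_u=\varphi(e^tx_u)-a(t-\sigma_u)$. By (4), both $\sum_u|\eta_u|$ and $\sum_u|\varphi(e^tx_u)|$ have mean at most $C\min(e^t,e^{2t})$. This proves (13) for $s\ge0$.

Let $t>0$. As before, incomparable vertices give uncorrelated terms. Since the $\eta_u$ are bounded,
$$\mathbb E\Big(\sum_u\eta_u\Big)^2\le C\,\mathbb E\sum_u\sum_{v\succeq u}|\eta_v|\le C\int\min(e^{t-r},e^{2(t-r)})\,d\,\mathbb EZ_r\le C(1+t)e^t .$$
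Also $\sum_ua(t-\sigma_u)=\int_{\mathbb R}Z_r\,a'(t-r)\,dr$, and $|a'(r)|\le C\min(1,e^{2r})$. By (2), this integral equals $c_g\nu^g(\varphi)We^t+O(e^{(1-c)t})$ in $L^1$. This proves (13), after decreasing $c$ if necessary.

Let $A_\varphi(s)$ be the expression inside the absolute value in (14). Old vertices contribute at most $C\tau e^s$ to it. The family of a child born to an old vertex at time $L>0$ contributes a copy of $e^{-L}R(s+L)$. Hence, for $s\le0$,
$$\mathbb E|A_\varphi(s)|\le C\tau e^s+Ce^{cs}\,\mathbb E\sum_{v\in T_\tau}w_{d_v}(1-c)\le C\tau e^{cs}.$$
The same bound holds for the derivative $A_\varphi'=A_{\varphi-D\varphi}$. On each unit interval, $\sup|A_\varphi|\le\int(|A_\varphi|+|A_\varphi'|)$. Summing over these intervals gives (14). ∎

### 5.2 Masses of order one

For a finite rooted tree $T$, let $x(T)$ be the list of masses of the root's children when $T$ is continued with rates $g$. Put $a_\varphi(T)=\mathbb E\varphi(x(T))$.

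Let $b_\varphi(d)$ be the mean of $\sum_u\varphi(x_u)$ over the new vertices in the cluster of a vertex with $d$ children. Then
$$b_\varphi(d)=\int_0^\infty\mathbb E_dg(\xi_r)\,H_\varphi(r)\,dr,\qquad H_\varphi(r)=\mathbb E\sum_u\varphi_r(x_u),\tag{15}$$
where $\xi$ has rates $g$ and the last sum is over a $g$-tree. By (3), $|H_\varphi(r)|\le CK^2\|\varphi\|_\infty e^{-2r}$.

Put $\psi_\varphi(T)=a_\varphi(T)+b_\varphi(d_{\rm root})$, so that
$$\mathbb E[Y(\varphi)\mid T_\tau]=\sum_{v\in T_\tau}\psi_\varphi(T_\tau^v).$$
Define linear functionals on $\mathcal D$ by $\Lambda_j(\varphi)=\langle\bar\psi_\varphi,e_j\rangle$. We have $|\Lambda_j(\varphi)|\le C_K\|\varphi\|_\infty$. Thus $s\mapsto\Lambda_j(\varphi_s)$ is $C^1$, with derivative $-\Lambda_j((D\varphi)_s)$.

**Proposition 6.** *For all $\varphi\in\mathcal D$ and $S>0$,*
$$\sup_{|s|\le S}\Big|Y(\varphi_s)-\sum_j\Xi_j\Lambda_j(\varphi_s)\Big|=O_P(\sqrt\tau).$$

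*Proof.* Write $\mathrm{Err}(\varphi)=Y(\varphi)-\sum_j\Xi_j\Lambda_j(\varphi)$. Let $\mathcal E_B$ be the event that $t_\tau\le\log\tau+B$ and $\sum_{v\in T_\tau}\omega_v^2\le B\tau$. Its probability is close to $1$ for large $B$, uniformly in $\tau$. We show that
$$\mathbb E[|\mathrm{Err}(\varphi)|;\mathcal E_B]\le C_{K,B}\|\varphi\|_\infty\sqrt\tau .\tag{16}$$
This suffices, since the supremum is at most $|\mathrm{Err}(\varphi)|+\int_{-S}^S|\mathrm{Err}((D\varphi)_s)|\,ds$. Assume $\|\varphi\|_\infty\le1$.

**Conditional variance.** The mass $|x(T)|$ dominates a sum of $|T|$ independent copies of $W$. Hence
$$\mathbb E|\varphi(x(T))|\le\mathbb P(|x(T)|\le K)\le e^K(\mathbb Ee^{-W})^{|T|}=Ce^{-c|T|}.\tag{17}$$
Given $T_\tau$, the terms of incomparable old vertices are independent. The sum over old vertices therefore has conditional variance at most $C\sum_u|T_\tau^u|e^{-c|T_\tau^u|}\le C\tau$.

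Let $Y_v$ be the sum over the new vertices in the cluster of $v$. These variables are conditionally independent, and we claim that $\operatorname{Var}Y_v\le C\omega_v^2$. By (3),
$$\|Y_v\|_2\le C\Big\|\sum_ie^{-L_i}\Big\|_{L^2(\mathbb P_{d_v})}.$$

* If $f$ is sublinear, the bound $C(d_v+1)$ for this norm is enough.
* If $f$ is affine and $g$ is sublinear, write $\sum_i e^{-L_i}$ as $\int_0^\infty e^{-t}g(\xi_t)\,dt$ plus a martingale term of variance $w_{d_v}(2)$. By (1) and $g(k)\le C(k+1)^\alpha$, both terms have $L^2$ norm at most $C(d_v+1)^\alpha$.
* If both are affine, $Y_v$ is a sum over $d_v+1$ independent pieces with bounded second moments.

Thus $\operatorname{Var}(Y(\varphi)\mid T_\tau)\le C\tau$ on $\mathcal E_B$.

**Conditional mean.** We apply Proposition 4. By (17), $a_\varphi$ and $Qa_\varphi$ are bounded, so only $b_\varphi$ needs attention. By (15) and the monotonicity of $\mathbb E_dg(\xi_r)$ in $d$,
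$$|b_\varphi(d)|\le Cw_d,\qquad|b_\varphi(d+1)-b_\varphi(d)|\le C(w_{d+1}-w_d).$$
If $f$ is sublinear, (11) now follows from (1).

If $f$ is affine and $g$ is sublinear, conditioning on the first jump gives $w_d=g(d)(1+w_{d+1}-w_d)$. By (A2),
$$w_d-g(d)=\int_0^\infty e^{-t}\,\mathbb E_d[g(\xi_t)-g(d)]\,dt\le C(d+1)^{\alpha-1}w_d .$$
Hence $w_d\le Cg(d)$ and $w_{d+1}-w_d\le C(d+1)^{\alpha-1}$. So $|b_\varphi|+|Qb_\varphi|\le C(d+1)^\alpha$, and (11) holds because $\theta>\alpha\beta_f$.

If both are affine, then $q=1$ and $b_\varphi$ is a bounded multiple of $g$. Since $\sum_vd_v=\tau-2$, replacing $b_\varphi(d)$ by the constant $b_\varphi(1)$ changes the sum over $T_\tau$ by $O(1)$. It leaves $\Lambda_1(\varphi)$ unchanged, because $\int_0^\infty e^{-t}\mathbb E\xi_t\,dt=1$. After this replacement (11) holds.

This proves (16). ∎

## 6. Identifiability

For $z\in\mathcal Z$, write $\Lambda_{z,l}(\varphi)=\int_0^\infty t^le^{-zt}\bar\psi_\varphi(t)\,dt$. Define the *profile*
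$$\Pi_\varphi(s)=e^s\Lambda_1(\varphi_s)/\bar w .$$

**Lemma 7.** *As $s\to+\infty$,*
$$s^{-l}e^{zs}\Lambda_{z,l}(\varphi_s)\to(c_f\bar w)^z\,\nu_z^f(\varphi).$$
*Moreover, $\Pi_\varphi(+\infty)=c_f\nu^f(\varphi)$ and $\Pi_\varphi(-\infty)=c_g\nu^g(\varphi)$.*

*Proof.* Let $X_t$ be an $f$-tree. Apply the argument for (5) to $X_t$ and to the subtree of each child of the root. By Scheffé's lemma, $e^{-t}x(X_t)\to c_f\bar w\,y^f$ in probability in $\ell^1$. By (4), $e^{-t}|x(X_t)|$ is bounded in $L^2$.

After substituting $t=s+r$, the contribution of $a_{\varphi_s}$ to $s^{-l}e^{zs}\Lambda_{z,l}(\varphi_s)$ is
$$\int_{-s}^\infty(1+r/s)^le^{-zr}\,\mathbb E\varphi\big(e^{-s}x(X_{s+r})\big)\,dr .$$
The expectation is bounded in absolute value by $C\min(1,e^{2r})$, so dominated convergence gives the stated limit. The other contribution vanishes, since $|b_{\varphi_s}(d)|\le Ce^{-2s}(d+1)$. The case $z=1$ gives $\Pi_\varphi(+\infty)$.

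As $s\to-\infty$, $e^sa_{\varphi_s}\to0$ uniformly. By (13), $e^sb_{\varphi_s}(d)=c_g\nu^g(\varphi)w_d+O((d+1)e^{cs})$. This gives $\Pi_\varphi(-\infty)$. ∎

So large masses split according to $f$, and small masses split according to $g$. The next lemma shows that these two behaviours always differ.

**Lemma 8.** *The measure $\nu^h$, given up to a constant factor, determines $h$. In particular $c_f\nu^f\ne c_g\nu^g$, and some profile $\Pi_\varphi$ is nonconstant.*

*Proof.* Fix $j\ge1$. For $0<\varepsilon<1$, let $A_\varepsilon=\{x:x_j\ge1,\ x_{j+1}\le\varepsilon\}$. Then $\nu^h(A_\varepsilon)=\int_0^\infty\mathbb P(y^h/u\in A_\varepsilon)\,du$. We claim that
$$\lim_{\varepsilon\to0}\frac{\log\nu^h(A_\varepsilon)}{\log\varepsilon}=h(j).\tag{18}$$

For the lower bound on $\nu^h(A_\varepsilon)$, put $W'=\sum_{i>j}e^{-(L_i-L_{j+1})}W_i$. Choose $u_0$ small and $B$ large so that, with positive probability, the first $j$ children have mass at least $u_0$ and $W'\le Bu_0/2$. Independently of this event, $L_{j+1}-L_j\ge\log(B/\varepsilon)$ with probability $(\varepsilon/B)^{h(j)}$. When both events occur, $y^h/u\in A_\varepsilon$ for all $u\in[u_0/2,u_0]$. Hence $\nu^h(A_\varepsilon)\ge c\varepsilon^{h(j)}$.

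For the upper bound, suppose $y^h/u\in A_\varepsilon$. Let $i\ge j$ be the birth index of the last child with mass at least $u$. Then $u\le e^{-L_i}W_i$, and
$$e^{-(L_l-L_i)}W_l\le\varepsilon W_i\qquad\text{for all }l>i .$$
Since $h$ is nondecreasing, the births after $L_i$ can be coupled to contain a Poisson process of rate $h(j)$. Given $L_i$ and $\eta=\varepsilon W_i$, the displayed event therefore has probability at most
$$\exp\big(-h(j)\,\mathbb E\log_+(W/\eta)\big)\le C_a\eta^a\qquad(0<a<h(j)).$$
The last inequality follows from $W>0$ and Fatou's lemma. Integrating over $u$ and summing over $i$ gives $\nu^h(A_\varepsilon)\le C_a\varepsilon^a\rho(1)\,\mathbb EW^{1+a}$. This proves (18).

Thus $h(j)$ is determined for every $j\ge1$. These values determine $w_1(1)$, and the normalisation $\rho(1)=1$ says that $h(0)=1/w_1(1)$. ∎

Next we show that each nonreal root is visible in the masses.

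**Lemma 9.** *If $z\in\mathcal Z\setminus\{1\}$, then $\nu_z^f\ne0$.*

*Proof.* Here $f$ is sublinear, and all quantities in this proof refer to $f$. Suppose $\nu_z^f=0$. Testing against functions of the form $\chi(|x|)\Phi(x/|x|)$ gives $\mathbb E[W^z\mid y/W]=0$. Consequently, every integrable function of $y$ that is homogeneous of degree $z$ has mean zero.

For $0<a\le\frac14$, the function $\sum_{i\ne j}y_i^ay_j^{z-a}$ is homogeneous of degree $z$, and it is integrable by (1). Put $t_i(z)=\mathbb Ee^{-zL_i}=\prod_{l<i}f(l)/(z+f(l))$. Ordering each pair of children by birth, we obtain
$$0=\mathbb EW^a\cdot\mathbb EW^{z-a}\cdot\big(J(a)+J(z-a)\big),\qquad J(b)=\sum_{i\ge1}t_i(z)w_i(b).\tag{19}$$

We have $\rho(a)=\sum_{l=1}^it_l(a)+t_i(a)w_i(a)$ and $\rho(0+)=\infty$. So $w_i(a)/\rho(a)\to1$ as $a\downarrow0$, and $w_i(a)/\rho(a)\le1/t_i(\frac14)$. Furthermore,
$$\sum_i\frac{|t_i(z)|}{t_i(1/4)}\le\sum_i\prod_{l<i}\frac{f(l)+1/4}{f(l)+1/2}<\infty,$$
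since $f(l)=o(l)$. By dominated convergence, $J(a)/\rho(a)\to\sum_it_i(z)=\rho(z)=1$. Thus $|J(a)|\to\infty$ as $a\downarrow0$.

On the other hand, $J(z-a)$ stays bounded, because $|w_i(z-a)|\le w_i(\frac14)$. The analytic function $b\mapsto\mathbb EW^b$ has isolated zeros in $\operatorname{Re}b>0$. So all three factors in (19) are nonzero for small $a>0$, which is a contradiction. ∎

**Proposition 10.** *The functionals $\Lambda_1,\dots,\Lambda_q,\Lambda_1\circ D$ are linearly independent on $\mathcal D$.*

*Proof.* Write a real linear relation among them as
$$\sum_{z\ne1,\ l}a_{z,l}\Lambda_{z,l}+a\Lambda_1+a'\Lambda_1\circ D=0,$$
and evaluate it at $\varphi_s$. As $s\to\infty$, the last two terms are $O(e^{-s})$ by Lemma 7.

Suppose some $a_{z,l}$ is nonzero. Among the nonzero terms, take the smallest real part $\sigma<1$, and then the largest $l$. Multiplying by $s^{-l}e^{\sigma s}$ and using Lemma 7 gives
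$$\sum_{\operatorname{Re}z=\sigma}a_{z,l}(c_f\bar w)^z\nu_z^f(\varphi)\,e^{-is\operatorname{Im}z}\to0 .$$
A finite trigonometric sum that tends to zero has all its coefficients equal to zero. As $\varphi$ is arbitrary, this contradicts Lemma 9.

The relation therefore reduces to $a\Lambda_1(\varphi_s)=a'\partial_s\Lambda_1(\varphi_s)$. If $a'\ne0$, every profile is an exponential function with finite limits at both ends, and so is constant. This contradicts Lemma 8. Hence $a'=0$, and then $a=0$ because $\Lambda_1\ne0$. ∎

## 7. The optimal estimator

**Observable statistics.** Given $T_n$, continue it forever with rule $g$, using independent randomness. This needs only graph degrees. Since $\tau\le n$, the result is the infinite process with a change at $\tau$, whose law does not depend on $n$.

For each vertex $v$, every component of the infinite tree with $v$ removed contains a limiting proportion of the vertices. Let $\bar x_v$ be the decreasing list of these proportions, with the largest entry deleted. The quantities
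$$O_\varphi(u)=\sum_v\varphi(u\bar x_v),\qquad u>0,$$
can be computed without knowing the roots.

Let $\mu$ be the smaller of the proportions belonging to the two roots. As $\tau\to\infty$, the argument for (5) shows that $\mu$ converges in probability to a positive random variable.

The component on the parent's side of $v$ has proportion at least $\mu$, where the parent of a root means the other root. If this component is a largest one, then $\bar x_v=x_v/M$. Otherwise both $|\bar x_v|$ and $|x_v|/M$ are at least $\mu$. Therefore
$$O_\varphi(u)=Y(\varphi_s),\qquad s=\log(M/u),\qquad\text{whenever }u>K/\mu .\tag{20}$$

**A pilot estimate.** Proposition 6, together with (5) and (14), gives for every $S$
$$\sup_{s\le S}\big|e^sY(\varphi_s)/M-\Pi_\varphi(s)\big|\to0\quad\text{in probability as }\tau\to\infty .\tag{21}$$
Choose $\varphi$ with a nonconstant profile. For small $\eta>0$, the number
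$$s_*(\eta)=\inf\{s:|\Pi_\varphi(s)-\Pi_\varphi(-\infty)|>\eta\}$$
is finite and monotone in $\eta$. Fix a continuity point $\eta$, and put
$$\hat u=\sup\{u:|O_\varphi(u)/u-\Pi_\varphi(-\infty)|>\eta\}.$$
By (20) and (21), $\log(M/\hat u)\to s_*(\eta)$ in probability. Set $\tilde M=e^{s_*(\eta)}\hat u$ and $\tilde\tau=\tilde M/\bar w$. Then $\tilde s:=\log(M/\tilde M)\to0$ and $\tilde\tau/\tau\to1$ in probability.

**Refinement.** By Proposition 10, we can choose $\varphi^1,\dots,\varphi^{q+1}\in\mathcal D$ so that the $C^1$ map
$$\Gamma(a,s)=\Big(\sum_{j=1}^qa_j\Lambda_j(\varphi_s^i)\Big)_{i\le q+1},\qquad(a,s)\in\mathbb R^q\times\mathbb R,$$
has invertible Jacobian at $((1,0,\dots,0),0)$. It then has a Lipschitz local inverse there. By (20) and Proposition 6,
$$\tilde\tau^{-1}\big(O_{\varphi^i}(\tilde M)\big)_{i\le q+1}=\Gamma(\Xi/\tilde\tau,\tilde s)+O_P(\tau^{-1/2}),$$
and $(\Xi/\tilde\tau,\tilde s)$ converges in probability to the base point.

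Apply the local inverse to the observable left side, and call the result $(\hat a,\hat s)$. Then $\tilde\tau\hat a=\Xi+O_P(\sqrt\tau)$. By (12),
$$\hat\tau:=\tilde\tau\sum_j\hat a_j\langle1,e_j\rangle=\tau+O_P(\sqrt\tau)\qquad(\tau\to\infty).$$
If any step is undefined, put $\hat\tau=2$. The law of $\hat\tau$ depends only on $\tau$, so $(\hat\tau-\tau)/\sqrt\tau$ is tight over all $n\ge\tau\ge2$.

Finally, replace $\hat\tau$ by its conditional median given the observed tree. This removes the auxiliary randomness and at most doubles each error probability. Theorem 1(a) follows.

Comparing $\hat\tau$ with $(\tau+\tau')/2$ proves the last statement of Theorem 1(b). ∎

## 8. Unknown attachment functions: proof of Theorem 2

Without knowing $g$ we cannot continue the tree, so we work with $T_n$ itself. Define $O^n_\varphi(u)$ in the same way as $O_\varphi(u)$, using the component sizes of $T_n-v$ divided by $n$, and setting $\varphi(0)=0$.

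Fix a sequence $\varphi^k\in\mathcal D$, supported in $\{1\le|x|\le2\}$, that determines finite measures on the interior of this annulus. Normalise it so that each $\varphi^k$ is $1$-Lipschitz and $\|D^j\varphi^k\|_\infty\le1$ for $j\le2$. Put $u_n=ne^{-\sqrt{\log n}}$ and
$$\delta_n(u)=\sum_{k\ge1}2^{-k}\Big|\frac{O^n_{\varphi^k}(u)}u-\frac{O^n_{\varphi^k}(u_n)}{u_n}\Big|,\qquad\check\tau=\sup\Big\{u\in[3,u_n]:\delta_n(u)>\frac1{\log u}\Big\},$$
with $\sup\emptyset=3$. Assume $2\le\tau\le n^{1-\varepsilon}$. The case of no change is $\tau=2$, with $g$ denoting the only rule used.

**Subtree sizes approximate masses.** In a $g$-tree, apply (2) on a grid of mesh $e^{-ci/2}$ in each interval $[i,i+1]$, and interpolate by monotonicity. With a smaller $c$, this gives
$$\mathbb E\sup_{t'\ge t}\big|e^{-t'}Z_{t'}/c_g-W\big|\le Ce^{-ct}\qquad(t\in\mathbb R).\tag{22}$$

Let $x_v(t)$ be the decreasing list of the sizes of the child subtrees of $v$ at time $t$ after the change, multiplied by $e^{-t}/c_g$. Fix $t\ge0$ and put $\epsilon_v=\sup_{t'\ge t}\|x_v(t')-x_v\|_1$. Summing (22) over families gives
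$$\mathbb E[\epsilon_v\mid T_\tau]\le C|T_\tau^v|e^{-ct}\quad(v\text{ old}),\qquad\mathbb E[\epsilon_v\mid T_\tau,\sigma_v]\le Ce^{-\sigma_v-c(t-\sigma_v)}\quad(v\text{ new}).$$

Fix $S>0$, an integer $j\in[-S,t]$, and $\varphi=\varphi^k$. We claim that
$$\mathbb E\Big[\sup_{t'\ge t,\ -j-1\le s\le-j}e^s\sum_v\big|\varphi_s(x_v(t'))-\varphi_s(x_v)\big|\ \Big|\ T_\tau\Big]\le C_S\,e^{-r}\sum_{v\in T_\tau}|T_\tau^v|^{1/2},\tag{23}$$
where $r=c(t-j)/4$.

Each difference is at most $C(e^j\epsilon_v)^{1/2}$, which gives the required bound for the old vertices. The expected number of new vertices born by time $\sigma$ is at most $C\tau e^\sigma$. By the same estimate on each difference, those born by time $j+r$ contribute at most $C\tau e^{r-c(t-j)/2}=C\tau e^{-r}$.

A later vertex contributes only if $\sup_{t'}|x_v(t')|\ge e^{-j-1}$. By (4), this has conditional probability at most $Ce^{2(j-\sigma_v)}$. So the later vertices also contribute at most $C\tau e^{-r}$. This proves (23).

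**Conclusion.** Let $t^*$ be the time after the change at which the size reaches $n$, and put $M_n=ne^{-t^*}/c_g$. Summing (22) over clusters shows that $t^*=\log(n/\tau)+O_P(1)$ and that $M_n/M\to1$ in probability. It also shows that the smaller root proportion in $T_n$ is $\mu+o_P(1)$.

The argument for (20) applies to $T_n$ as well. Use (23) with $t=\log(n/\tau)-\frac12\sqrt{\log n}$, sum over $j\le t-\frac13\sqrt{\log n}$, and apply (6). With $s=\log(M_n/u)$, we obtain
$$\sum_k2^{-k}\Big|\frac{O^n_{\varphi^k}(u)}u-\frac{e^sY(\varphi^k_s)}{M_n}\Big|=O_P\big(e^{-c\sqrt{\log n}}\big),\tag{24}$$
uniformly for $\max(M_ne^{-S},3/\mu)\le u\le u_n$. Together with (14), this gives
$$\delta_n(u)=O_P\big((\tau/u)^c+e^{-c\sqrt{\log n}}\big),$$
uniformly for $\max(M_n,3/\mu)\le u\le u_n$. Hence $\check\tau$ is tight when $\tau=2$. When $\tau\to\infty$, it follows that $\check\tau\le\tau^{1+\eta}$ with probability tending to one, for every $\eta>0$.

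For the lower bound, let $\tau\to\infty$. The measures $c_f\nu^f$ and $c_g\nu^g$ are distinct and homogeneous of the same degree, so they differ on $\{1<|x|<2\}$. By Lemma 7, there are $k$ and $s$ with $\Pi_{\varphi^k}(s)\ne\Pi_{\varphi^k}(-\infty)$. By (21) and (24), $\delta_n(M_ne^{-s})$ exceeds a positive constant with probability tending to one. Therefore $\check\tau\ge M_ne^{-s}\ge c\tau$ with probability tending to one. ∎
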